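\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lo}{\underline{\lambda}}
\newcommand{\hi}{\bar{\lambda}}
\newcommand{\klo}{\underline{\kappa}}
\newcommand{\khi}{\bar{\kappa}}
\newcommand{\wlo}{\underline{w}}
\newcommand{\whi}{\overline{w}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}

\title{Equilibria for all parameter values in a controller-stopper-game with hidden controller type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:}
Bodnariu and Lindensj\"o introduced a continuous time game between an owner, who decides when to stop an income stream, and a manager of hidden type, who chooses between low and high effort. They found a double threshold Nash equilibrium under four inequalities on the model parameters. We prove that the game has a pure Nash equilibrium for all parameter values and all priors, in both its strong and its weak formulation. The manager uses a Markov control and the owner a stopping rule with finite memory. Alternatively, the owner can use a Markovian rule that randomizes at finitely many beliefs. We also determine all double threshold equilibria, which gives a necessary and sufficient condition for one to exist. This condition can fail. In fact, for an open set of parameters and priors, no equilibrium of the strong formulation stops at a first entry time of the belief.

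\section{Introduction}\label{sec:intro}

This paper concerns the two player game of \cite{BL}. A stopper (the \textit{owner}) observes the accumulated income
\begin{align}\label{X}
X_t=\int_0^t(\theta\lambda_s-c)\,ds+W_t
\end{align}
and chooses a time $\tau$ at which the game ends. Here $(W_t)$ is a Brownian motion, and $\theta\in\{0,1\}$ is an independent random variable, hidden from the stopper, with $\mathbb P(\theta=1)=p\in(0,1)$. A controller (the \textit{manager}) chooses the effort $\lambda_t\in\{\lo,\hi\}$, which has an effect only if $\theta=1$. The stopper and the controller maximize, respectively,
\begin{align}
\J^1(\tau,(\lambda_t),p)&=\E\left[\int_0^\tau e^{-rs}(\theta\lambda_s-c)\,ds\right],\label{J1}\\
\J^2(\tau,(\lambda_t),p)&=\E\left[\int_0^\tau e^{-rs}\big(c-(\lambda_s-\lo)^2\big)ds\,\Big|\,\theta=1\right].\label{J2}
\end{align}
The standing assumptions are $\hi>\lo>c>0$ and $r>0$. We write
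\[
h=\hi-\lo,\qquad \klo=2r/\lo^2,\qquad \khi=2r/\hi^2,
\]
and define $a>A>1$ by $a(a-1)=\klo$ and $A(A-1)=\khi$.

Let $P_t$ be the stopper's belief that $\theta=1$. A \textit{double threshold} pair is given by
\begin{align}\label{pair}
\tau_{b_1}=\inf\{t\ge0:P_t\le b_1\},\qquad \lambda_{b_2}(p)=\lo+hI_{\{p<b_2\}},\qquad 0<b_1<b_2<1.
\end{align}
The existence theorem of \cite[Section 2.3]{BL} states that some such pair is a Nash equilibrium provided that
\begin{align}\label{old}
(A-1)\left(\frac{h^2}{r}-\frac{h}{a\lo}\right)<\frac h{\lo}<\frac cr
\qquad\text{and}\qquad
h^2\le c\le a\lo-(a-1)\hi .
\end{align}
There is a real obstacle to removing these conditions. The owner's expected income rate $p\lambda_{b_2}(p)-c$ jumps down at $b_2$ and can change sign three times. The owner may therefore prefer to stop at a belief above $b_2$, and this changes the manager's incentives. We show that the obstacle can destroy all threshold equilibria, but that it never destroys existence.

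\begin{itemize}
\item \textbf{Strong formulation}: Controls are functions of the belief.
(i) A pure Nash equilibrium exists for all parameters and all priors (Theorem \ref{thm:exist}).
(ii) The double threshold equilibria form an explicit one-parameter family, and we determine exactly when it is non-empty (Theorem \ref{thm:threshold}).
(iii) If $a\lo^2>rh$ and $c$ is close to $\lo$, then for high priors no equilibrium stops at a first entry time of the belief, whatever the control (Theorem \ref{thm:none}). Hence (i) cannot be obtained with pure memoryless stopping.

\item \textbf{Weak formulation}: Controls are general processes. The equilibria above remain equilibria. Moreover, for all parameters there is an equilibrium with threshold behavior until the game ends (Theorem \ref{thm:weak}).
\end{itemize}

Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:filter} recalls the filtering equations. The strong formulation is the subject of Section \ref{sec:strong}: candidates are computed in Section \ref{sec:search}, a verification theorem is given in Section \ref{sec:ver}, and the main results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Section \ref{sec:weak} treats the weak formulation.

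\subsection{Previous literature and contribution}\label{sec:lit}

The model, its two formulations, the incentive inequalities \eqref{IC} and the verification argument for threshold pairs are due to Bodnariu and Lindensj\"o \cite{BL}. They also observe that the slack in \eqref{IC} suggests multiple equilibria. Their weak formulation builds on \cite{EK}. To our knowledge, \eqref{old} is the best existence condition previously available for this game.

Games against a possibly absent opponent were introduced in \cite{DE}. In the fraud detection game of \cite{ELO}, a pure equilibrium is found for some parameters and an equilibrium with randomized stopping for the others. The reputation game of \cite{EGMSW} always has a unique Markov equilibrium, with cutoff stopping. There the principal's flow payoff does not depend on the agent's action, so the obstacle above does not arise. Stopping that is randomized by means of local times is known from time-inconsistent stopping \cite{BCL} and from Dynkin games \cite{CL,CS,DGM}, where pure Markov equilibria can also fail to exist. We borrow this device in Theorem \ref{thm:exist}(ii). Providing incentives through a history dependent continuation value is standard in contract theory \cite{San}. Our tangency arguments are in the spirit of \cite{DK}, and Theorem \ref{thm:weak}(ii) uses the classical idea of a trigger strategy.

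Our contribution rests on three steps. First, in log-odds coordinates the controller's problem is translation invariant. This decouples the two players and replaces the fixed-point argument of \cite{BL} by formulas. Second, when thresholds fail, we alternate low and high effort on short intervals so that the owner is indifferent at finitely many beliefs. Occasional stopping at these beliefs keeps the manager's incentives in balance. Third, we replace this randomization by a pure rule with finite memory, with no approximation error.

\subsection{The underlying stochastic filtering arguments}\label{sec:filter}

Let $y(p)=\log\frac{p}{1-p}$. Suppose the stopper expects an effort process $(\lambda_t^*)$ that is a non-anticipating functional of $(X_t)$. Define $(Y_t)$ and $(P_t)$ by
\begin{align}\label{YX}
dY_t=\lambda^*_t\,(dX_t+c\,dt)-\tfrac12(\lambda_t^*)^2dt,\qquad Y_0=y(p),\qquad Y_t=y(P_t).
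\end{align}
If $(\lambda^*_t)$ is actually used, then $e^{Y_t-Y_0}$ is the likelihood ratio of $\theta=1$ against $\theta=0$, by Girsanov's theorem. Hence $P_t=\E[\theta|\mathcal F^X_t]$, and
\begin{align}\label{innov}
dP_t=\lambda^*_tP_t(1-P_t)\,d\hat W_t,\qquad
\J^1(\tau,(\lambda^*_t),p)=\E\left[\int_0^\tau e^{-rs}(P_s\lambda^*_s-c)\,ds\right],
\end{align}
where the innovation process $(\hat W_t)$ is an $(\mathcal F_t^X)$-Brownian motion; see \cite[Chapter 8]{LS}. If the controller uses $(\lambda_t)$ instead, the stopper still computes \eqref{YX}, so that
\begin{align}\label{Y}
dY_t=\lambda^*_t\big(\theta\lambda_t-\tfrac12\lambda^*_t\big)dt+\lambda^*_t\,dW_t .
\end{align}

\section{Strong formulation}\label{sec:strong}

Let $(\mathcal F^X_t)$ be the right-continuous filtration of $(X_t)$, augmented by the null sets of finite horizons. The following two definitions are those of \cite{BL}.

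\begin{definition}[Admissibility]
$\mathbb L$ is the set of right-continuous functions $\lambda:[0,1]\to\{\lo,\hi\}$ with left limits. (Such a function has finitely many jumps.) $\mathbb T$ is the set of $(\mathcal F^X_t)$-stopping times.
\end{definition}

We regard $\lambda\in\mathbb L$ as a function of $p$ or of $y$, as convenient. Given $\lambda,\lambda^*\in\mathbb L$, let $(Y_t)$ solve \eqref{Y} with $\lambda_t=\lambda(Y_t)$ and $\lambda^*_t=\lambda^*(Y_t)$, and denote the corresponding belief by $P^{\lambda,\lambda^*}$. This process is well defined, and it is a functional of $(X_t)$ that does not depend on $\lambda$; see Appendix \ref{app:sde}.

\begin{definition}[Nash equilibrium]
A pair $(\tau^*,\lambda^*)\in\mathbb T\times\mathbb L$ is a Nash equilibrium for the prior $p$ if, for all $(\tau,\lambda)\in\mathbb T\times\mathbb L$,
\begin{align*}
\J^1(\tau^*,\lambda^*(P^{\lambda^*,\lambda^*}),p)&\ge\J^1(\tau,\lambda^*(P^{\lambda^*,\lambda^*}),p),\\
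\J^2(\tau^*,\lambda^*(P^{\lambda^*,\lambda^*}),p)&\ge\J^2(\tau^*,\lambda(P^{\lambda,\lambda^*}),p).
\end{align*}
\end{definition}

We abbreviate the stopper's reward against $\lambda^*$ by $\J^1(\tau,\lambda^*,p)$. Two subclasses of $\mathbb T$ will be needed.

\begin{definition}[Stopping rules]\label{def:rules}
A stopping time is \textit{stationary} if it is the first entry time of $(P_t)$ into a closed subset of $(0,1)$.

A \textit{finite-memory rule with floor} $b\in(0,1)$ consists of finitely many open intervals $I_j$, called modes, with union $(y(b),\infty)$, and of an instruction at each finite endpoint $e$ of each $I_j$. The instruction is either to stop or to pass to a specified mode that contains $e$. If $p\le b$, the rule stops at once. Otherwise it starts in any mode containing $Y_0$, and follows the instruction whenever $(Y_t)$ reaches an endpoint of the current mode.
\end{definition}

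Every mode after the first is entered at one of finitely many interior points. By path continuity there are thus only finitely many mode changes in bounded time, and the rule defines an element of $\mathbb T$. The time $\tau_b$ is a rule with one mode.

\subsection{Searching for a threshold equilibrium}\label{sec:search}

By a \textit{solution} of the linear equations \eqref{C} and \eqref{S} below we mean a $\mathcal C^1$ function that is $\mathcal C^2$ and satisfies the equation away from the jumps of $\lambda^*$. We use the following standard facts. On a compact interval there is a unique solution with given boundary values. On $[y(b),\infty)$, respectively $[b,1)$, there is a unique bounded solution with a given value at the left endpoint. It\^o's formula applies to solutions and represents them as expected discounted rewards.

For a pair \eqref{pair} we write $y_i=y(b_i)$ and call $d=y_2-y_1$ its \textit{gap}. Let
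\[
F(s)=\frac{(A-1)e^{As}+Ae^{(1-A)s}}{2A-1},\qquad S(s)=\frac{e^{As}-e^{(1-A)s}}{2A-1},\qquad G=F+S.
\]
These functions solve $f''-f'=\khi f$. They satisfy $F(0)=1$, $S(0)=0$, $F'=\khi S$ and $S'=G$.

\subsubsection{The perspective of the controller}

The controller's value $v$ will always be a function of $y$. Since $(\lambda-\lo)^2=h(\lambda-\lo)$ for $\lambda\in\{\lo,\hi\}$, its equation is
\begin{align}\label{C}
\tfrac12(\lambda^*)^2(v''+v')-rv+c-h(\lambda^*-\lo)=0.
\end{align}
Let $v$ be a solution and $(\lambda_t)$ any control process. On $\{\theta=1\}$, It\^o's formula and \eqref{Y} give
\begin{align}\label{ito}
d\big(e^{-rt}v(Y_t)\big)+e^{-rt}\big(c-h(\lambda_t-\lo)\big)dt
=e^{-rt}(\lambda_t-\lambda^*)(\lambda^*v'-h)\,dt+e^{-rt}\lambda^*v'\,dW_t,
\end{align}
with $\lambda^*$ and $v'$ evaluated at $Y_t$. The drift on the right is non-positive for both effort levels exactly when
\begin{align}\label{IC}
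v'\ge h/\hi\ \text{ where }\lambda^*=\hi,\qquad v'\le h/\lo\ \text{ where }\lambda^*=\lo .
\end{align}

Now let $\lambda^*=\lambda_{b_2}$, let $v$ be a bounded solution, and put $\xi=v'(y_2)$. Then $v=c/r-(\xi/a)e^{-a(y-y_2)}$ for $y\ge y_2$, while for $s\ge0$
\[
v(y_2-s)=\frac cr-\gamma(s,\xi),\qquad \gamma(s,\xi):=\frac{h^2}{r}+\Big(\frac\xi a-\frac{h^2}r\Big)F(s)+\xi S(s).
\]
In particular $v'(y_2-s)=\gamma_s(s,\xi)$. The condition $v(y_1)=0$ is equivalent to $\xi=\zeta(d)$, where
\begin{align}\label{zeta}
\zeta(d):=\frac ar\cdot\frac{c+h^2(F(d)-1)}{F(d)+aS(d)} .
\end{align}
Whether \eqref{IC} holds on $[y_1,\infty)$ therefore depends on the gap only. With $\sup\emptyset=0$, define
\begin{align*}
d_-&=\inf\{d\ge0:\zeta(d)\le h/\lo\},\\
d_+&=\sup\{d>0:\gamma_s(s,\zeta(d))\ge h/\hi\text{ for all }s\in[0,d]\}.
\end{align*}

\subsubsection{The perspective of the stopper}

By \eqref{innov}, the equation for the stopper's value $u$, as a function of $p$, is
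\begin{align}\label{S}
\tfrac12(\lambda^*)^2p^2(1-p)^2u''-ru+p\lambda^*-c=0 .
\end{align}
The substitution $R(y(p))=(ru(p)+c-p\lo)/(1-p)$ turns it into
\begin{align}\label{R}
R''-R'=\frac{2r}{(\lambda^*)^2}\big(R-(\lambda^*-\lo)e^y\big).
\end{align}
We say that $u$ has a \textit{double zero} at $b_1$ if $u(b_1)=u'(b_1)=0$. Equivalently,
\begin{align}\label{dz}
R(y_1)=c-(\lo-c)e^{y_1},\qquad R'(y_1)=-(\lo-c)e^{y_1}.
\end{align}
For constant effort $\hi$, the solution of \eqref{R}--\eqref{dz} is
\begin{align}\label{Rhi}
R(y)=he^y+cF(y-y_1)-(\hi-c)e^{y_1}G(y-y_1).
\end{align}
If $\lambda^*=\lo$ on $[b_2,1]$, then $u$ is bounded there if and only if $R=Ce^{(1-a)y}$ for a constant $C$, that is, if and only if $R'(y_2)+(a-1)R(y_2)=0$. For \eqref{Rhi} this condition is linear in $e^{y_1}$. Put $N=F'+(a-1)F$ and $M=G'+(a-1)G$. We find that the bounded solution for $\lambda_{b_2}$ with $u(b_1)=0$ has $u'(b_1)=0$ if and only if $e^{y_1}=o(d)$, and that then $C=C(d)$, where
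\begin{align}
o(d)&:=\frac{cN(d)}{(\hi-c)M(d)-ahe^d},\label{o}\\
C(d)&:=\big(o(d)e^d\big)^{a-1}\Big(h\,o(d)e^d+cF(d)-(\hi-c)\,o(d)G(d)\Big).\label{Cd}
\end{align}
The denominator in \eqref{o} is at least $a(\lo-c)e^d$, because $G'(d)\ge G(d)\ge e^d$. Define
\[
b_1(d)=\frac{o(d)}{1+o(d)},\qquad b_2(d)=\frac{o(d)e^d}{1+o(d)e^d},\qquad d_0=\inf\{d>0:C(d)\ge C(0)\}.
\]

The case $d=0$ is the classical stopping problem with constant effort $\lo$. Here
\begin{align}\label{b0}
b_0:=b_1(0)=\frac{(a-1)c}{a\lo-c}<\frac c{\lo},\qquad C(0)=\frac ca\left(\frac{(a-1)c}{a(\lo-c)}\right)^{a-1},
\end{align}
and the solution of \eqref{S} is
\[
\hat u(p)=\frac{p\lo-c}{r}+\frac{C(0)}r(1-p)^ap^{1-a}.
\]
It is strictly convex with a double zero at $b_0$, hence non-negative. Put $y_0=y(b_0)$ and $u_0=\hat uI_{[b_0,1)}$. By convexity, the left side of \eqref{S} evaluated at $\hat u$ is non-negative for every $\lambda^*\in\mathbb L$. It\^o's formula thus gives the first inequality in
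\begin{align}\label{lower}
\J^1(\tau_{b_0},\lambda^*,p)\ge u_0(p)\ge(p\lo-c)/r,\qquad \lambda^*\in\mathbb L,\ p\in(0,1).
\end{align}
The second follows from $C(0)>0$ and $b_0<c/\lo$.

\subsection{A verification theorem and a converse}\label{sec:ver}

The next result extends the verification theorem of \cite{BL} to the rules of Definition \ref{def:rules}.

\begin{theorem}[Verification]\label{thm:ver}
Let $\lambda^*\in\mathbb L$, and let $\tau^*$ be given by a finite-memory rule with floor $b$. Suppose there are a function $u$ and, for each mode, a function $v_j$ on $\overline{I_j}$ such that:
\begin{itemize}
\item[(I)] $u\in\mathcal C^1(0,1)$ is bounded and non-negative, vanishes on $(0,b]$ and solves \eqref{S} on $[b,1)$. Moreover $p\lambda^*(p)\le c$ for $p<b$.
\item[(II)] $u$ vanishes at every belief at which the rule has an instruction to stop.
\item[(III)] Each $v_j$ is a bounded solution of \eqref{C} satisfying \eqref{IC}.
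\item[(IV)] At an endpoint $e$ of $I_j$ we have $v_j(e)=0$ if the instruction is to stop, and $v_j(e)=v_k(e)$ if it is to pass to mode $k$.
\end{itemize}
Then $(\tau^*,\lambda^*)$ is a Nash equilibrium for every prior, and the stopper's reward is $u(p)$. Furthermore, no progressively measurable $\{\lo,\hi\}$-valued process is a profitable deviation for the controller.
\end{theorem}

\begin{proof}
\textbf{Optimality of $\tau^*$.} By \eqref{innov} and (I), the bounded process
\[
e^{-rt}u(P_t)+\int_0^te^{-rs}(P_s\lambda^*(P_s)-c)\,ds
\]
has drift $e^{-rt}(P_t\lambda^*(P_t)-c)I_{\{P_t<b\}}\le0$. It is therefore a supermartingale, and a martingale up to $\tau_b$. As $u\ge0$, optional sampling gives $\J^1(\tau,\lambda^*,p)\le u(p)$ for all $\tau$. Equality holds for every $\tau\le\tau_b$ with $u(P_\tau)=0$ on $\{\tau<\infty\}$. By (II), $\tau^*$ is such a time.

\textbf{Optimality of $\lambda^*$.} We may assume $p>b$. Let $(\lambda_t)$ be any control process, and let $V_t=v_j(Y_t)$ while the rule is in mode $j$. By (IV), $(V_t)$ is continuous on $[0,\tau^*]$ and vanishes at $\tau^*$ if $\tau^*<\infty$. Apply \eqref{ito} between mode changes. By (III), the bounded process
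\[
e^{-r(t\wedge\tau^*)}V_{t\wedge\tau^*}+\int_0^{t\wedge\tau^*}e^{-rs}\big(c-h(\lambda_s-\lo)\big)ds
\]
is a supermartingale given $\theta=1$, and a martingale if $\lambda_t=\lambda^*(Y_t)$. Letting $t\to\infty$ shows that $\J^2\le V_0$, with equality for $\lambda^*$.
\end{proof}

\begin{proposition}[Necessary conditions]\label{prop:nec}
Suppose $(\tau_b,\lambda^*)$ is a Nash equilibrium for some prior $p>b>0$. Let $u$ and $v$ be the bounded solutions of \eqref{S} and \eqref{C} with $u(b)=0$ and $v(y(b))=0$. Then $u'(b)=0$, $u\ge u_0$ on $[b,1)$, and \eqref{IC} holds on $[y(b),\infty)$.
\end{proposition}

\begin{proof}
Extend $u$ to $(0,1)$ as a solution. Let $\phi$ be a positive decreasing solution of the homogeneous version of \eqref{S} that tends to $0$ at $1$. For $\beta<p$,
\[
\J^1(\tau_\beta,\lambda^*,p)=u(p)-u(\beta)\phi(p)/\phi(\beta).
\]
This is maximal at $\beta=b$, where $u(b)=0$. Hence $u'(b)=0$.

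Any $q>b$ is reached before $\tau_b$ with positive probability. On this event the stopper may switch, on reaching $q$, to stopping when $P_t\le b_0$. The strong Markov property, the optimality of $\tau_b$ and \eqref{lower} give $u(q)\ge\J^1(\tau_{b_0},\lambda^*,q)\ge u_0(q)$.

If \eqref{IC} fails at a point, then by right-continuity it fails on an interval $[z,z+\epsilon)$ with $z>y(b)$. Let $\lambda\in\mathbb L$ differ from $\lambda^*$ exactly on this interval. The drift in \eqref{ito} is then positive on the interval and zero elsewhere. With positive probability $(Y_t)$ spends positive time there before $\tau_b$. So $\lambda$ is a profitable deviation, a contradiction.
\end{proof}

\subsection{Equilibrium existence}\label{sec:main}

Our main result needs no condition on the parameters. In its second part, $L^x_t$ is the semimartingale local time of $(Y_t)$ at $x$. The variable $\mathcal E$ is standard exponential, independent of $(W,\theta)$, and observed by the stopper only.

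\begin{theorem}[Equilibrium existence]\label{thm:exist}
For all $\hi>\lo>c>0$ and $r>0$ there exists $\lambda^*\in\mathbb L$ with the following properties.
\begin{itemize}
\item[(i)] There is a finite-memory rule whose stopping time forms, with $\lambda^*$, a Nash equilibrium for every prior.
\item[(ii)] There are $b\in(0,1)$, an integer $n\ge0$, points $x_1,\dots,x_n$ and constants $\nu_1,\dots,\nu_n>0$ such that the Markovian randomized stopping time
\begin{align}\label{rand}
\tau_b\wedge\inf\Big\{t\ge0:\sum_{i=1}^n\nu_iL^{x_i}_t>\mathcal E\Big\}
\end{align}
forms, with $\lambda^*$, a Nash equilibrium for every prior when the stopper may randomize.
\end{itemize}
In both cases the stopper's reward is at least $u_0(p)$, which is positive for $p>b_0$.
\end{theorem}

The next theorem settles when two thresholds suffice.

\begin{theorem}[All double threshold equilibria]\label{thm:threshold}
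For a pair \eqref{pair} with gap $d$, the following are equivalent:
\begin{itemize}
\item[(a)] it is a Nash equilibrium for some prior $p>b_1$;
\item[(b)] it is a Nash equilibrium for every prior;
\item[(c)] $(b_1,b_2)=(b_1(d),b_2(d))$ and $\max\{d_-,d_0\}\le d\le d_+$.
\end{itemize}
Such a pair exists if and only if
\begin{align}\label{new}
\frac h{\hi}<\frac{ac}{r}\qquad\text{and}\qquad C(d_+)\ge C(0).
\end{align}
The second condition holds automatically if $c\le a\lo-(a-1)\hi$.
\end{theorem}

\begin{remark}
(i) Thus the first and third inequalities in \eqref{old} can be dropped. Given the fourth, the second can be relaxed to $h/\hi<ac/r$, and no further. The fourth is itself replaced by the exact condition in \eqref{new}. In particular, since $a\to1$ as $r\to0$, double threshold equilibria exist for any $\hi>\lo>c$ once $r$ is small enough.

(ii) The equilibrium of \cite{BL} is the endpoint $d=d_-$ of the family. For their example $c=1$, $r=0.2$, $\hi=2.2$, $\lo=1.4$, we have $d_0=0$, $d_-\approx2.43$ and $d_+\approx3.27$. The family runs from their pair $(b_1,b_2)\approx(0.125,0.62)$ to approximately $(0.113,0.77)$.
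\end{remark}

Finally, memory or randomization cannot be avoided in Theorem \ref{thm:exist}.

\begin{theorem}[Non-existence of stationary equilibria]\label{thm:none}
Fix $r>0$ and $\hi>\lo>0$.
\begin{itemize}
\item[(i)] If $a\lo^2\le rh$, then $\tau_{b_0}$ and $\lambda^*\equiv\lo$ form a Nash equilibrium for every $c\in(0,\lo)$ and every prior.
\item[(ii)] If $a\lo^2>rh$, there is $c_0<\lo$ such that for $c\in(c_0,\lo)$ and $p>b_0$ there is no Nash equilibrium $(\tau^*,\lambda^*)\in\mathbb T\times\mathbb L$ with $\tau^*$ stationary.
\end{itemize}
\end{theorem}

The constants in the proof of (ii) are locally uniform in $(r,\lo,\hi)$, so non-existence holds on an open set of parameters and priors. We do not determine the exact parameter set on which stationary stopping is compatible with some control having several switching points.

\subsection{The proofs of Theorems \ref{thm:exist}, \ref{thm:threshold} and \ref{thm:none}}\label{sec:proofs}

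We first state four lemmas. They are proved in Appendix \ref{app:lemmas}.

\subsubsection{Observations regarding the controller's equation}

Put $z_*=\max\{h/\hi,\,2h^2/\hi^2\}$. Since $\hi^2=(\lo+h)^2>2h\lo$, we have $z_*<h/\lo$.

\begin{lemma}\label{lem:slope}
Let $\lambda^*\in\mathbb L$. Let $v$ be a bounded solution of \eqref{C} on a compact interval or on a half-line $[y_1,\infty)$, with values in $[0,c/r)$ at the finite endpoints.
\begin{itemize}
\item[(i)] We have $-h^2/r\le v<c/r$. The one-sided second derivatives of $v$ are negative wherever $v'\ge z_*$. In particular, if $v'(z)=m\ge z_*$, then $v'>m$ to the left of $z$ and $v'<m$ to the right of $z$.
\item[(ii)] If the interval has length $\delta\le1$ and the chord of $v$ over it has slope $\mu$, then $|v'-\mu|\le K(1+|\mu|)\delta$. Here $K$ depends only on the model parameters.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:gap}
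Let $\lambda^*=\lambda_{b_2}$, and let $v$ be the bounded solution of \eqref{C} with $v(y_1)=0$, where $d=y_2-y_1>0$.
\begin{itemize}
\item[(i)] If $\zeta(d)\in[z_*,h/\lo]$, then \eqref{IC} holds on $[y_1,\infty)$. Moreover $\zeta(0)=ac/r$ and $\zeta(\infty)<z_*$.
\item[(ii)] \eqref{IC} holds on $[y_1,\infty)$ if and only if $d_-\le d\le d_+$. We have $d_-\le d_+<\infty$, and $d_+>0$ if and only if $ac/r>h/\hi$.
\end{itemize}
\end{lemma}

\subsubsection{Observations regarding the stopper's equation}

Let $\wlo_q$ and $\whi_q$ be the solutions of \eqref{S} with a double zero at $q$, for constant effort $\lo$ and $\hi$ respectively. A \textit{cell} is a compact interval together with a control and a non-negative solution of \eqref{S} on it that has a double zero at both endpoints. Adjacent cells can be glued to form a $\mathcal C^1$ solution.

\begin{lemma}\label{lem:cell}
Suppose $c/\hi<b_0$.
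\begin{itemize}
\item[(i)] (Bottom cells.) For $q\in(c/\hi,b_0]$ there are $\beta_1(q)\in(0,c/\hi)$ and $\beta_2(q)\in(\beta_1(q),q)$ such that $[\beta_1(q),q]$ is a cell for the control $\lambda_{\beta_2(q)}$. The functions $\beta_1,\beta_2$ are continuous, and $\beta_1(q)\to c/\hi$ as $q\searrow c/\hi$.
\item[(ii)] (Short cells.) Let $\beta\in(c/\hi,b_0)$. Every sufficiently short interval $[q_1,q_2]\subset[\beta,b_0]$ is a cell for a control that equals $\hi$ on an interval $[s_1,s_2)$, with $q_1<s_1<s_2<q_2$, and equals $\lo$ elsewhere.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:C}
We have $d_0<\infty$, and $d_0=0$ if and only if $b_0\le c/\hi$. For $d>0$, the inequality $C(d)\ge C(0)$ holds if and only if $d\ge d_0$. In that case the pair $(b_1(d),b_2(d))$ satisfies condition (I) of Theorem \ref{thm:ver}. If $d_0>0$, then $b_i(d_0)=\beta_i(b_0)$ for $i=1,2$.
\end{lemma}

\subsubsection{The proof of Theorem \ref{thm:threshold}}

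\begin{proof}
Assume (a) and apply Proposition \ref{prop:nec}. The condition $u'(b_1)=0$ gives $b_i=b_i(d)$. The inequality $u\ge u_0$ near $1$ gives $C(d)\ge C(0)$, so $d\ge d_0$ by Lemma \ref{lem:C}. Condition \eqref{IC} gives $d_-\le d\le d_+$ by Lemma \ref{lem:gap}. This is (c).

Under (c), the same two lemmas verify the hypotheses of Theorem \ref{thm:ver} for the rule $\tau_{b_1}$, which gives (b). Clearly (b) implies (a).

Since $d_-\le d_+$, some $d>0$ satisfies (c) if and only if $d_+>0$ and $d_+\ge d_0$. By the lemmas, this is \eqref{new}. Finally, by \eqref{b0}, the inequality $c\le a\lo-(a-1)\hi$ is equivalent to $b_0\le c/\hi$, that is, to $d_0=0$.
\end{proof}

\subsubsection{The proof of Theorem \ref{thm:exist}}

\begin{proof}
The bound on the stopper's reward follows from \eqref{lower} in any equilibrium, so it remains to prove existence.

\textbf{Step 1: Cases in which a threshold suffices.} Suppose $ac/r\le h/\lo$. Then Theorem \ref{thm:ver} applies to $\tau_{b_0}$ and $\lambda^*\equiv\lo$, with $u=u_0$ and $v=\frac cr(1-e^{-a(y-y_0)})$.

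Assume from now on that $ac/r>h/\lo$. Put $y_c=y(c/\hi)$. Choose $m\in(z_*,h/\lo)$ such that the line
\[
\ell(y)=\frac cr-\frac ma+m(y-y_0)
\]
does not vanish at $y_c$. This excludes at most one value of $m$. Note that $0<\ell(y_0)<c/r$.

Suppose $\zeta(d_0)\ge m$. Since $\zeta(0)>m>\zeta(\infty)$, there is a positive $d\ge d_0$ with $\zeta(d)=m$. By Lemma \ref{lem:gap} and Theorem \ref{thm:threshold}, it gives a double threshold equilibrium. In both cases so far, (i) holds with one mode and (ii) holds with $n=0$.

We are left with the case
\begin{align}\label{hard}
\zeta(d_0)<m .
\end{align}
Then $d_0>0$, so $y_c<y_0$ by Lemma \ref{lem:C}.

\textbf{Step 2: A chain of cells.} We construct points $x_0<x_1<\dots<x_n=y_0$ with $n\ge1$, a control $\lambda^*\in\mathbb L$, and functions $u$ and $v$ with the following properties, where $x_{n+1}=\infty$ and $y(b)=x_0$.
\begin{itemize}
\item[(A)] $u$ satisfies (I) and vanishes at the beliefs corresponding to $x_0,\dots,x_n$.
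\item[(B)] $v$ is bounded and continuous on $[x_0,\infty)$, and $v(x_0)=0$. Between consecutive points $x_i$ it solves \eqref{C} and satisfies \eqref{IC}.
\item[(C)] For $1\le i\le n$ we have $\lambda^*=\lo$ near $x_i$, $v(x_i)>0$, and $v'(x_i-)<v'(x_i+)<h/\lo$.
\end{itemize}

\textit{The top.} On $[y_0,\infty)$ take $\lambda^*=\lo$, $u=u_0$ and $v=c/r-(m/a)e^{-a(y-y_0)}$. Then $v(y_0)=\ell(y_0)$, $v'(y_0+)=m$, and \eqref{IC} holds.

\textit{The middle.} Let $x\in(y_c,y_0)$ satisfy $\ell(x)\ge0$. Divide $[x,y_0]$ into short intervals, and define $\lambda^*$ and $u$ on each of them by Lemma \ref{lem:cell}(ii). On each interval let $v$ solve \eqref{C} and agree with $\ell$ at both endpoints. If the intervals are short enough, Lemma \ref{lem:slope}(ii) gives $z_*<v'<h/\lo$. Thus \eqref{IC} holds whichever effort is used. By Lemma \ref{lem:slope}(i), $v$ is strictly concave on each interval. Its slope is therefore above $m$ at the left endpoint and below $m$ at the right endpoint. This gives (C) at all division points in $(x,y_0]$.

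\textit{The bottom, if $\ell(y_c)<0$.} Take $x$ to be the zero of $\ell$, which lies in $(y_c,y_0)$, and put $x_0=x$. Nothing more is needed.

\textit{The bottom, if $\ell(y_c)>0$.} For $q\in(c/\hi,b_0]$ consider the cell of Lemma \ref{lem:cell}(i). Let $v_q$ solve \eqref{C} on $[y(\beta_1(q)),y(q)]$ for the control $\lambda_{\beta_2(q)}$, with boundary values $0$ and $\ell(y(q))$. Put
\[
\sigma(q)=v_q'\big(y(\beta_2(q))\big).
\]
The function $\sigma$ is continuous, since $v_q$ is determined by a non-singular linear system whose entries are continuous in $q$. As $q\searrow c/\hi$, the length of the cell tends to $0$ while $\ell(y(q))\to\ell(y_c)>0$. Hence $\sigma(q)\to\infty$ by Lemma \ref{lem:slope}(ii).

At $q=b_0$ we have $\beta_i(b_0)=b_i(d_0)$. Let $\tilde v$ be the bounded solution on $[y_1,\infty)$ for this threshold pair, with $\tilde v(y_1)=0$. As $y_2<y_0$, \eqref{hard} gives
\[
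\tilde v(y_0)=\frac cr-\frac{\zeta(d_0)}ae^{-a(y_0-y_2)}>\ell(y_0).
\]
So $\Delta=\tilde v-v_{b_0}$ vanishes at $y_1$, is positive at $y_0$, and satisfies $(e^y\Delta')'=2r(\lambda_{b_2})^{-2}e^y\Delta$. This forces $\Delta'>0$. Hence $\sigma(b_0)<\zeta(d_0)<m$.

Consequently $\sigma(q)=m$ for some $q\in(c/\hi,b_0)$. Use this cell and $v_q$ on $[x_0,x_1]:=[y(\beta_1(q)),y(q)]$, and use the middle construction with $x=x_1$. By Lemma \ref{lem:slope}(i), $v_q'\ge m$ where the effort is high and $v_q'\le m$ where it is low, and $v'(x_1-)<m$. Thus \eqref{IC} holds on the bottom cell, and (C) holds at $x_1$.

In both cases set $u=0$ and $\lambda^*=\lo$ below $x_0$. Since $b<b_0<c/\lo$, we obtain (A), and the construction is complete.

\textbf{Step 3: Proof of (ii).} Let
\[
\nu_i=\frac{v'(x_i+)-v'(x_i-)}{2v(x_i)}>0,\qquad \Gamma_t=\sum_{i=1}^n\nu_iL^{x_i}_t .
\]
We may assume $p>b$. The time \eqref{rand} is at most $\tau_b$, and when it is finite $(Y_t)$ is at one of the points $x_i$. It is therefore optimal for the stopper, by (A) and the first part of the proof of Theorem \ref{thm:ver}, applied conditionally on $\mathcal E$.

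Integrating out $\mathcal E$, the controller's reward is
\[
\E\Big[\int_0^{\tau_b}e^{-rt-\Gamma_t}\big(c-h(\lambda_t-\lo)\big)dt\,\Big|\,\theta=1\Big].
\]
Apply the It\^o--Tanaka formula to $e^{-rt-\Gamma_t}v(Y_t)$. The coefficient of $dL_t^{x_i}$ is proportional to $\frac12(v'(x_i+)-v'(x_i-))-\nu_iv(x_i)=0$. Thus \eqref{ito} holds with $e^{-rt-\Gamma_t}$ in place of $e^{-rt}$. By (B), the reward is at most $v(Y_0)$, with equality for $\lambda^*$.

\textbf{Step 4: Proof of (i).} For $1\le i\le n+1$, let $v_i$ be the solution of \eqref{C} on $\mathbb R$ that equals $v$ between $x_{i-1}$ and $x_i$. By (C), for all small $\epsilon>0$ and $1\le i\le n$:
\begin{itemize}
\item $x_i-2\epsilon>x_{i-1}$, and $\lambda^*=\lo$ on $[x_i-2\epsilon,x_i]$;
\item $v_{i+1}'<h/\lo$ on $[x_i-\epsilon,x_i]$;
\item $v_{i+1}(x_i-\epsilon)<v_i(x_i-\epsilon)$.
\end{itemize}
Let $\omega_i$ solve \eqref{C} on $[x_i-2\epsilon,x_i]$ with
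\[
\omega_i(x_i)=0,\qquad \omega_i(x_i-\epsilon)=v_{i+1}(x_i-\epsilon).
\]
Write $\omega_i=\omega^0+\mu\,\omega^1$. Here $\omega^0$ is the solution with a double zero at $x_i$, and $\omega^1$ solves the homogeneous equation with value $0$ and slope $-1$ at $x_i$. Neither depends on $\epsilon$, and $\epsilon\mu\to v(x_i)$ as $\epsilon\to0$. Hence $\epsilon\omega_i'\to-v(x_i)<0$ uniformly on $[x_i-2\epsilon,x_i]$, and $\omega_i(x_i-2\epsilon)\to2v(x_i)$.

Fix $\epsilon$ so small that, for all $i$, we also have $\omega_i'<0$ and $\omega_i(x_i-2\epsilon)>v_i(x_i-2\epsilon)$. Since $\omega_i(x_i-\epsilon)<v_i(x_i-\epsilon)$, there is $e_i\in(x_i-2\epsilon,x_i-\epsilon)$ with $\omega_i(e_i)=v_i(e_i)$. Consider the following rule with floor $b$.
\begin{center}
\begin{tabular}{lllll}
\hline
mode & interval & function & left endpoint & right endpoint\\
\hline
$\mathsf N_1$ & $(x_0,x_1)$ & $v_1$ & stop & pass to $\mathsf N_2$\\
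$\mathsf N_{i+1}$, $1\le i\le n$ & $(x_i-\epsilon,x_{i+1})$ & $v_{i+1}$ & pass to $\mathsf T_i$ & pass to $\mathsf N_{i+2}$ (if $i<n$)\\
$\mathsf T_i$, $1\le i\le n$ & $(e_i,x_i)$ & $\omega_i$ & pass to $\mathsf N_i$ & stop\\
\hline
\end{tabular}
\end{center}
It stops only at the points $x_i$, so (I) and (II) follow from (A). Condition (III) follows from (B), from the bound on $v_{i+1}'$ on $[x_i-\epsilon,x_i]$, and from $\omega_i'<0$, since $\lambda^*=\lo$ on $[x_i-2\epsilon,x_i]$. Condition (IV) consists of the identities
\[
v_1(x_0)=0,\quad v_i(x_i)=v_{i+1}(x_i),\quad v_{i+1}(x_i-\epsilon)=\omega_i(x_i-\epsilon),\quad \omega_i(e_i)=v_i(e_i),\quad \omega_i(x_i)=0 .
\]
Theorem \ref{thm:ver} completes the proof.
\end{proof}

\begin{remark}
The mode $\mathsf T_i$ is a lottery run on the income path. The owner stops if the belief returns to $x_i$ before it falls to $e_i$. The owner is indifferent at $x_i$. The manager, who is meant to exert low effort there, cannot improve the odds, because extra effort only makes stopping more likely. Since Theorem \ref{thm:ver} applies from every mode and belief, the strategies remain an equilibrium after every history at which the game is still running.
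\end{remark}

\subsubsection{The proof of Theorem \ref{thm:none}}

\begin{proof}
In case (i) we have $ac/r<h/\lo$, so Step 1 above applies.

For (ii), fix $c_1<\lo$ with $ac_1/r>h/\lo$; note that $a$ does not depend on $c$. Let $c\in[c_1,\lo)$ and $p>b_0$. Suppose $(\tau^*,\lambda^*)$ is an equilibrium in which $\tau^*$ is the entry time into a closed set $B$. All constants below are independent of $c$, $p$, $B$ and $\lambda^*$.

\textbf{Reduction to a threshold.} If $B$ met $(b_0,1)$, the stopper would stop in $(b_0,1)$ with positive probability. This is suboptimal by \eqref{lower}. Also $B\neq\emptyset$: never stopping earns at most $(q\hi-c)/r$ from a belief $q$, so it is beaten by $\tau_q$ for small $q$. Thus $\tau^*=\tau_b$ with $b=\max B\le b_0$.

Let $u,v$ be as in Proposition \ref{prop:nec}. Put $y_1=y(b)$, $g=c/r-v>0$ and $E=\{y\ge y_1:\lambda^*(y)=\hi\}$.

\textbf{High effort stays near $y_1$.} The function $v$ is bounded and $\lambda^*$ is eventually constant, so $v'\to0$. By \eqref{IC}, $E$ is bounded. Let $\bar y=\sup(E\cup\{y_1\})$. Where $\lambda^*=\lo$ we have $(e^yv')'=-\klo e^yg<0$. Together with \eqref{IC}, this gives $v'\ge h/\hi$ on $[y_1,\bar y)$. Since $v<c/r$, we conclude that
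\[
E\subset[y_1,y_1+T],\qquad T:=\lo\hi/(rh).
\]
Beyond $\bar y$, $g$ is a positive multiple of $e^{-ay}$. Hence $v'>0$ throughout, and $g\le c/r$.

\textbf{High effort is used on a set of definite size.} The function $\eta=ag-v'$ vanishes beyond $\bar y$. By \eqref{C},
\[
\eta'-(a-1)\eta=-I_E\big((\klo-\khi)g+2h^2/\hi^2\big).
\]
Hence $0\le\eta\le K_0|E|$, where $K_0=2/\lo+2$ and $|E|$ is the Lebesgue measure of $E$. From $\eta\ge0$ we get $g(y)\ge(c/r)e^{-a(y-y_1)}$. The first point $\hat y\ge y_1$ outside $E$ satisfies $\hat y-y_1\le|E|$. By \eqref{IC},
\[
\frac h{\lo}\ge v'(\hat y)=ag(\hat y)-\eta(\hat y)\ge\frac{ac_1}re^{-a|E|}-K_0|E| .
\]
By the choice of $c_1$, it follows that $|E|\ge\epsilon_0$ for a constant $\epsilon_0>0$.

\textbf{The contradiction.} Let $R$ correspond to $u$ as in \eqref{R}. By Proposition \ref{prop:nec} and \eqref{lower}, $R\ge0$ on $[y_1,\infty)$, and $R=Ce^{(1-a)y}$ beyond $\bar y$ with $C\ge C(0)$. The function $\rho=R'+(a-1)R$ vanishes beyond $\bar y$ and satisfies
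\begin{align}\label{rho}
\rho'-a\rho=-I_E\big((\klo-\khi)R+\khi he^y\big)\le0 .
\end{align}
By \eqref{dz}, $R(y_1)\le\lo$ and $\rho(y_1)\le(a-1)\lo$. Integrating \eqref{rho} gives
\[
(a-1)\lo\ge\rho(y_1)\ge\khi h\int_Ee^{-a(y-y_1)}e^y\,dy\ge\khi h\,\epsilon_0\,e^{-(a-1)T}e^{y_1}.
\]
So $e^{y_1}\le K_1$ for a constant $K_1$. By \eqref{rho} we also have $\rho(y_1+s)\le(a-1)\lo e^{as}$. Therefore
\begin{align*}
C&=e^{(a-1)y_1}\Big(R(y_1)+\int_0^Te^{(a-1)s}\rho(y_1+s)\,ds\Big)\\
&\le K_1^{a-1}\lo\big(1+(a-1)Te^{(2a-1)T}\big).
\end{align*}
This bound does not depend on $c$, whereas $C(0)\to\infty$ as $c\nearrow\lo$ by \eqref{b0}. Thus $C\ge C(0)$ is impossible when $c$ is close to $\lo$.
\end{proof}

\section{Weak formulation}\label{sec:weak}

Following \cite[Section 3]{BL}, let now $(X_t)$ be a Brownian motion independent of $\theta$, realized on the canonical space. A control is a $\{\lo,\hi\}$-valued process that is progressively measurable for the filtration $(\mathcal F^{X,\theta}_t)$. It defines a measure $\mathbb P^\lambda$ whose density on $\mathcal F_t^{X,\theta}$ is
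\[
\exp\Big(\int_0^t(\theta\lambda_s-c)\,dX_s-\frac12\int_0^t(\theta\lambda_s-c)^2ds\Big).
\]
Under $\mathbb P^\lambda$, equation \eqref{X} holds with a Brownian motion $(W^\lambda_t)$. The rewards are \eqref{J1}--\eqref{J2} computed under $\mathbb P^\lambda$. A Nash equilibrium is a pair of a stopping time in $\mathbb T$ and a control, each optimal against the other.

In \cite{BL}, controls are required to have right-continuous paths with left limits. We omit this requirement, because $t\mapsto\lambda^*(P_t)$ is not right-continuous when $(P_t)$ visits a jump of $\lambda^*$, even for $\lambda^*=\lambda_{b_2}$. This enlarges the set of deviations.

\begin{theorem}\label{thm:weak}
Let $\hi>\lo>c>0$, $r>0$ and $p\in(0,1)$ be arbitrary.
\begin{itemize}
\item[(i)] The equilibria of Theorems \ref{thm:exist} and \ref{thm:threshold} are equilibria in the weak formulation, with randomization allowed in the case of Theorem \ref{thm:exist}(ii).
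\item[(ii)] Define $b_2$ by $y(b_2)=y_0+d_-$. Let $\tau^*=\tau_{b_0}$, and let $\lambda^*_t=\lambda_{b_2}(P_t)$ for $t<\tau^*$ and $\lambda^*_t=\lo$ for $t\ge\tau^*$. Then $(\tau^*,(\lambda^*_t))$ is an equilibrium in the weak formulation.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Define $(Y_t)$ from $(X_t)$ by \eqref{YX} with $\lambda^*_t=\lambda^*(Y_t)$. Then \eqref{Y} holds under every $\mathbb P^\lambda$, and \eqref{innov} holds under $\mathbb P^{\lambda^*}$. The proof of Theorem \ref{thm:ver} and Step 3 above use only these equations, and they allow arbitrary progressively measurable deviations.

(ii) The controller's value $v$ for the gap $d_-$ satisfies \eqref{IC} on $[y_0,\infty)$. This follows from Lemma \ref{lem:gap} if $d_->0$, and from $v'\le\zeta(0)\le h/\lo$ if $d_-=0$. The controller's part of the proof of Theorem \ref{thm:ver} involves only times before $\tau^*$, so it applies unchanged.

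For the stopper, let $u(q)=\J^1(\tau_{b_0},\lambda_{b_2},q)$. This function solves \eqref{S} on $[b_0,1)$, and $u\ge u_0\ge0$ by \eqref{lower}. Put $Z_t=u(P_t)$ for $t<\tau^*$ and $Z_t=u_0(P_t)$ for $t\ge\tau^*$. Then $(Z_t)$ is continuous and non-negative, and it vanishes at $\tau^*$. The bounded process
\[
e^{-rt}Z_t+\int_0^te^{-rs}(P_s\lambda^*_s-c)\,ds
\]
is a martingale up to $\tau^*$. Afterwards it is a supermartingale, because $u_0$ satisfies (I) for constant effort $\lo$. Hence $\tau^*$ is optimal.
\end{proof}

The simple equilibrium in (ii) relies on the manager's threat to give up high effort forever if the owner fails to stop. The equilibria of Theorem \ref{thm:exist} use a Markov control and involve no such permanent threat.

\appendix

\section{Properties of the belief process}\label{app:sde}

We use Nakao's theorem \cite{Nakao}: pathwise uniqueness holds for a one-dimensional SDE with bounded Borel coefficients whose diffusion coefficient is bounded below by a positive constant and has bounded variation on compact sets. For $\lambda,\lambda^*\in\mathbb L$, the coefficients of \eqref{Y} are step functions and the diffusion coefficient is at least $\lo$. Weak solutions exist \cite[Section 5.5]{KS}. By the Yamada--Watanabe theorem \cite[Section 5.3]{KS}, there is thus a unique strong solution for each value of $\theta$. It does not explode, so $P_t\in(0,1)$ for all $t$.

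The same argument applies to \eqref{YX} with $\lambda^*_t=\lambda^*(Y_t)$ when $(X_t)$ is a Brownian motion. It gives $Y=\mathcal Y(X)$ for a non-anticipating functional $\mathcal Y$ that depends on $\lambda^*$ and $p$ only. If $(X_t)$ is given by \eqref{X} for any control, then on each finite horizon it is a Brownian motion under an equivalent measure. Stochastic integrals are unaffected by this change of measure, so again $Y=\mathcal Y(X)$.

\section{Proofs of Lemmas \ref{lem:slope}--\ref{lem:C}}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:slope}]
(i) The function $v$ is the expected discounted reward for a running payoff in $[c-h^2,c]$ and an exit payoff in $[0,c/r)$. Exit has positive probability, so $-h^2/r\le v<c/r$. By \eqref{C},
\[
v''=-v'+\frac{2}{(\lambda^*)^2}\big(h(\lambda^*-\lo)-(c-rv)\big)<-v'+\frac{2h^2}{\hi^2}.
\]
This is negative where $v'\ge z_*$. Thus $v'$ is strictly decreasing near every point at which it equals $m\ge z_*$, and so it takes this value at most once.

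(ii) By (i) and \eqref{C}, $|(e^yv')'|\le K'e^y$ for a constant $K'$. By the mean value theorem, $v'(z)=\mu$ at some point $z$. Integrating from $z$ gives $|v'(y)-e^{z-y}\mu|\le eK'\delta$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
(i) The first claim follows from Lemma \ref{lem:slope}(i) with $z=y_2$. By \eqref{zeta}, $\zeta(0)=ac/r$ and
\[
\zeta(\infty)=\frac{ah^2}r\cdot\frac{A-1}{A-1+a}<\frac{(A-1)h^2}{r}=\frac{2h^2}{A\hi^2}<z_* .
\]

(ii) Let $\mathcal H$ be the set whose supremum is $d_+$. Condition \eqref{IC} says that $d\in\mathcal H$ and $\zeta(d)\le h/\lo$. Both $\gamma$ and $\gamma_s$ are strictly increasing in $\xi$. If $d\in\mathcal H$ and $0\le d'<d$, then
\[
\gamma(d',\zeta(d))<\gamma(d,\zeta(d))=c/r=\gamma(d',\zeta(d')).
\]
So $\zeta(d')>\zeta(d)$. Hence $\gamma_s(s,\zeta(d'))>h/\hi$ on $[0,d']$, and $d'\in\mathcal H$ if $d'>0$. The set $\mathcal H$ is closed in $(0,\infty)$. It is bounded, because $dh/\hi\le c/r$ for $d\in\mathcal H$. Therefore $\mathcal H=(0,d_+]$, and $\zeta$ is strictly decreasing on $[0,d_+]$.

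If $d_+>0$, then $\zeta(0)>\zeta(d_+)\ge h/\hi$. Conversely, if $\zeta(0)>h/\hi$, then small $d>0$ lie in $\mathcal H$ by continuity. If $d_->0$, then $\zeta(d_-)=h/\lo$, so $d_-\in\mathcal H$ by (i). Thus $d_-\le d_+$ in all cases. By monotonicity, a point $d\in(0,d_+]$ satisfies $\zeta(d)\le h/\lo$ if and only if $d\ge d_-$.
\end{proof}

For the remaining two lemmas we record some properties of $\wlo_q$ and $\whi_q$. For constant effort $\lambda$, variation of constants writes the solution of \eqref{S} with a double zero at $q$ as
\[
w(p)=\int_q^pk_\lambda(p,s)(c-s\lambda)\,ds .
\]
Here $k_\lambda(\cdot,s)$ solves the homogeneous equation and has the sign of $p-s$. We obtain the following.
\begin{itemize}
\item[(W1)] If $q<c/\lo$, then $\wlo_q$ is positive on $(0,c/\lo)\setminus\{q\}$. By \eqref{S} it is strictly convex on $(0,c/\lo)$.
\item[(W2)] If $q\ge c/\hi$, then $\whi_q<0$ on $(q,1)$.
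\item[(W3)] If $q<q'\le c/\hi$, then $\whi_q>0$ on $(q,c/\hi]$ and $\whi_q>\whi_{q'}$ on $[q',1)$. Moreover $\whi_q(p)\to\infty$ as $q\to0$, by \eqref{Rhi} and $G\le\frac A{A-1}F$.
\item[(W4)] If $q<c/\hi$, then $\whi_q$ has at most one zero in $(q,1)$. At such a zero the derivative is negative, and $\whi_q$ is positive before it and negative after it.
\end{itemize}
To see (W4), let $q_1$ be the first zero, so that $q_1>c/\hi$ and $\whi_q'(q_1)\le0$. By \eqref{S}, $\whi_q''(q_1)<0$. If the derivative vanished at $q_1$, then $\whi_q$ would be negative just to the left of $q_1$, which it is not. Hence $\whi_q-\whi_{q_1}$ is a negative multiple of $k_{\hi}(\cdot,q_1)$, and (W2) gives $\whi_q<0$ on $(q_1,1)$.

\begin{proof}[Proof of Lemma \ref{lem:cell}]
(i) For $\beta\in(0,c/\hi]$ let
\[
\Phi(\beta,q)=\max_{[\beta,q]}(\whi_\beta-\wlo_q).
\]
This function is continuous. By (W3) it is strictly decreasing in $\beta$ and positive for small $\beta$. By (W1) and (W2), $\Phi(c/\hi,q)<0$. So it has a unique zero $\beta_1=\beta_1(q)<c/\hi$, which is continuous in $q$. For fixed $\beta<c/\hi$ and $q$ close to $c/\hi$ we have $\Phi(\beta,q)\ge\whi_\beta(q)>0$. This shows that $\beta_1(q)\to c/\hi$.

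Put $\Delta=\whi_{\beta_1}-\wlo_q$, so that $\Delta\le0$ on $[\beta_1,q]$. By \eqref{S},
\[
\tfrac12p^2(1-p)^2\Delta''=\frac{r\Delta}{\hi^2}-\Big(\frac1{\lo}-\frac1{\hi}\Big)\Big((r\wlo_q+c)\Big(\frac1{\lo}+\frac1{\hi}\Big)-p\Big)<0,
\]
because $\wlo_q\ge0$ and $p<c/\lo$. Hence $\Delta$ attains its maximum $0$ at a unique point $\beta_2=\beta_2(q)$. By uniqueness, this point is continuous in $q$.

We have $\beta_2\ne\beta_1$, since $\wlo_q(\beta_1)>0$. If $\beta_2=q$, then $\whi_{\beta_1}(q)=0$ and $\whi_{\beta_1}'(q)\ge0$, contrary to (W4). So $\beta_2$ is interior, and the two functions are tangent there. Take $u=\whi_{\beta_1}$ on $[\beta_1,\beta_2]$ and $u=\wlo_q$ on $[\beta_2,q]$. Then $u(\beta_2)>0$, so $u\ge0$ by (W1) and (W4).

(ii) By uniform continuity, $r\wlo_{q_2}<\beta\hi-c$ on $[q_1,q_2]$ whenever the interval is short enough. By (W1), $\wlo_{q_1}$ is strictly increasing and $\wlo_{q_2}$ is strictly decreasing on $[q_1,q_2]$. They cross at one interior point $\bar q$. For $s\in[q_1,\bar q]$, let $w^s$ be the solution of \eqref{S} for effort $\hi$ that has the same value and slope as $\wlo_{q_1}$ at $s$. Put
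\[
\Psi(s)=\max_{[s,q_2]}(w^s-\wlo_{q_2}).
\]
Since $w^{q_1}=\whi_{q_1}$, (W1) and (W2) give $\Psi(q_1)<0$. At $\bar q$, the difference $w^{\bar q}-\wlo_{q_2}$ vanishes and has positive slope, so $\Psi(\bar q)>0$. Hence $\Psi(s_1)=0$ for some $s_1\in(q_1,\bar q)$.

Let $w=w^{s_1}$, and let $s_2$ be a point at which this maximum is attained. Then $s_2>s_1$, since $\wlo_{q_1}(s_1)<\wlo_{q_2}(s_1)$. On $[s_1,q_2]$ we have $rw\le r\wlo_{q_2}<p\hi-c$, so $w$ is strictly concave by \eqref{S}. If $s_2=q_2$, then $w(q_2)=0<w(s_1)$, and concavity gives $w'(q_2)<0$. This contradicts $w\le\wlo_{q_2}$ just to the left of $q_2$. So $s_2$ is interior, and $w$ is tangent to $\wlo_{q_2}$ there. By concavity, $w>0$ on $[s_1,s_2]$. The required solution equals $\wlo_{q_1}$, $w$ and $\wlo_{q_2}$ on the three successive subintervals.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:C}]
We first show that $o$ is strictly decreasing. Both $N$ and $M$ solve $f''-f'=\khi f$, with
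\[
N(0)=a-1,\quad N'(0)=\khi,\quad M(0)=a,\quad M'(0)=\khi+a.
\]
Their Wronskian is therefore $N'M-NM'=-(\klo-\khi)e^d$. If $D$ is the denominator in \eqref{o}, then
\[
N'D-ND'=-e^d\big((\hi-c)(\klo-\khi)+ah(N'-N)\big).
\]
At $d=0$ the bracket equals $(\lo-c)(\klo-\khi)+(a-1)h\khi>0$. It is increasing, since $(N'-N)'=\khi N>0$. Thus $o'<0$.

Write \eqref{Rhi} as $R(y;y_1)$. Then $C(d)=e^{(a-1)y_2}R(y_2;y_1)$, where $y_1=\log o(d)$ and $y_2=y_1+d$. The partial derivative of this expression in $y_2$ vanishes, because $R'+(a-1)R=0$ at $y_2$. Using $G'-G=F'$, we get
\[
\partial_{y_1}R(y_2;y_1)=-\big(c-(\hi-c)e^{y_1}\big)F'(d).
\]
It follows that
\[
C'(d)=e^{(a-1)y_2}F'(d)\,\frac{-o'(d)}{o(d)}\cdot\frac{c-\hi b_1(d)}{1-b_1(d)} .
\]
So for $d>0$, $C'(d)$ has the sign of $c/\hi-b_1(d)$, and $b_1(d)$ decreases strictly from $b_0$.

If $b_0\le c/\hi$, then $C$ is strictly increasing, $d_0=0$, and $b_1(d)<c/\hi$ for all $d>0$.

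Suppose $b_0>c/\hi$. We have $\wlo_{b_0}=\hat u$. The bottom cell with $q=b_0$, continued by $\hat u$, is therefore a bounded solution for $\lambda_{\beta_2(b_0)}$ with a double zero at $\beta_1(b_0)$. Its gap $\tilde d>0$ thus satisfies $b_i(\tilde d)=\beta_i(b_0)$, $C(\tilde d)=C(0)$ and $b_1(\tilde d)<c/\hi$. Hence $C$ is first strictly decreasing and then strictly increasing, with $C<C(0)$ on $(0,\tilde d)$ and $C>C(0)$ on $(\tilde d,\infty)$. So $d_0=\tilde d$, and $b_1(d)<c/\hi$ for $d\ge d_0$.

Finally, let $d\ge d_0$ be positive. Let $u$ be the bounded solution for $\lambda_{b_2(d)}$ with a double zero at $b_1(d)$, extended by zero to the left. On $[b_2(d),1)$ we have $u\ge\hat u\ge0$, since $C(d)\ge C(0)$. On $[b_1(d),b_2(d)]$ we have $u=\whi_{b_1(d)}$. This is non-negative at the right endpoint, and hence on the whole interval by (W4). As $b_1(d)<c/\hi$, condition (I) holds.
\end{proof}

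\end{document}
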